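\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{ntheorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\qed}{\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\begin{document}

\title{Aronson bounds for operators with first-order degeneracy at the boundary and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
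\noindent
We prove two-sided Gaussian estimates for the heat kernel of
\[
\Tr\big(A(z)D^2\big)+\frac{v(z)\cdot\nabla}{\dist(z,\partial\Omega)}
\]
with measurable coefficients. In any uniform domain $\Omega$, we show that they hold if and only if the diffusion leaves the boundary at the natural rate. We verify this condition for Neumann and oblique problems in the half-space and in bounded domains, and, after a ground state transform, for Dirichlet problems with Hardy potentials. For Neumann and oblique problems with Dini coefficients the estimates are explicit, with an exponent that varies along the boundary.
\end{abstract}

\section{Introduction}

The subject of this paper is the heat kernel of the singular operator
\begin{equation}\label{L}
\cL=\Tr\big(A(z)D^2\big)+\frac{v(z)\cdot\nabla}{d(z)},\qquad d(z)=\dist(z,\partial\Omega),
\end{equation}
in a domain $\Omega\subset\R^n$. The matrix $A$ is symmetric and uniformly elliptic, the field $v$ is bounded, and both may be merely measurable. Near the boundary the two terms of $\cL$ scale in the same way, so the drift is not of lower order. If $\nu$ is the inner normal, its strength is measured by
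\begin{equation}\label{kappa}
\kappa=\frac{v\cdot\nu}{\langle A\nu,\nu\rangle}.
\end{equation}

\medskip
When $\Omega$ is the half-space $\{y>0\}$, the coefficients are constant and $\kappa>-1$, the Neumann and oblique problems are well understood. Negro and Spina proved Gaussian upper bounds in \cite{NS1} and matching lower bounds in \cite{NS2}. A Harnack inequality for global solutions was deduced in \cite{MNS2}. As explained in \cite{NS1}, the reason for studying this model is that it arises when one localizes \eqref{L} in a domain.

The passage to variable coefficients is not a routine localization. The proofs in \cite{NS1,NS2} use a sectorial form on $L^2(y^\kappa dz)$, whose reference measure is known in advance. For \eqref{L} no such form is at hand, and the reference measure has to be found. Even for smooth coefficients the weight $y^{\kappa}$ changes from one boundary point to the next.

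\medskip
We recall the closest earlier results. In $\R^n$, the bounds of Aronson \cite{Aronson} have a nondivergence counterpart due to Escauriaza \cite{Esc}. It is expressed through a positive solution of the adjoint equation, whose doubling property goes back to \cite{Bauman,FS}. Kimura operators take the form \eqref{L} in square root variables. For those with smooth coefficients, Epstein and Mazzeo \cite{EM} proved upper kernel bounds, and lower bounds in some cases; see also \cite{EP}. For equations of this type with measurable coefficients, H\"older estimates were obtained in \cite{DL,ZD}, and \cite{DL} also contains a Harnack inequality. Weighted $L^p$ theory is developed in \cite{DP,MNS1,Negro}. Dirichlet kernels in rough domains, or with Hardy potentials, have been estimated by form methods in \cite{GSC,LSC,FMT,BGT}. We know of no two-sided estimates for \eqref{L} with rough coefficients, nor with smooth variable coefficients and a singular tangential drift.

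\medskip
The central result is Theorem \ref{main}. Let $\Omega$ be any uniform domain, and let $Z$ be any diffusion that is governed by $\cL$ inside $\Omega$, whatever its behaviour on $\partial\Omega$. Its kernel satisfies
\begin{equation}\label{intro1}
p(t,z,w)\asymp\frac{1}{\mu(B(w,\sqrt t))}\exp\Big(-\frac{|z-w|^2}{kt}\Big),\qquad t>0,
\end{equation}
with respect to a doubling measure $\mu$ if and only if, with probability bounded from below, $Z$ gets to distance of order $r$ from the boundary in time $r^2$ without moving farther than $r$. In that case $\mu$ can be taken to be the unique invariant measure, a parabolic Harnack inequality holds up to the boundary, and the upper bound extends to complex times (Theorem \ref{complex}). There are three main applications.

\begin{itemize}
\item Theorem \ref{neumann} proves \eqref{intro1} for Neumann and oblique problems with measurable coefficients, in the half-space and in bounded domains. The whole range $\kappa>-1$ is covered, and $\kappa$ may change sign.
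\item Theorem \ref{dini} identifies $\mu$ for these problems when the domain is bounded and the data are Dini continuous. The kernel with respect to Lebesgue measure then satisfies, for bounded times,
\[
q(t,z,w)\asymp t^{-\frac n2}\Big(1\wedge\frac{d(w)}{\sqrt t}\Big)^{\kappa(w^*)}\exp\Big(-\frac{|z-w|^2}{kt}\Big),
\]
where $w^*$ is a boundary point nearest to $w$. This fails for every modulus of continuity that is not Dini.
\item Theorem \ref{hardy} gives two-sided bounds for the Dirichlet kernel of $\cL-b(z)d(z)^{-2}$ in any uniform domain, under Ancona's weak coercivity condition. No condition is placed on the direction of $v$.
\end{itemize}
Oblique reflection in Lipschitz domains and Kimura operators with corners are covered as well. Our coefficients do not depend on time. For measurable $A$ the diffusion need not be unique, even away from the boundary \cite{Nad}. We therefore prove existence for the Neumann and oblique problems, and prove the estimates for every solution.

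\medskip
Let us outline the method. In Section \ref{S2} we combine the escape condition with interior estimates, so as to steer the diffusion between arbitrary balls. In Section \ref{S3} the scheme of Krylov and Safonov \cite{KS1,KS2} then gives the Harnack inequality up to the boundary. In Section \ref{S4} we construct $\mu$ and derive \eqref{intro1}. The idea of measuring the kernel against the invariant measure is taken from \cite{Esc}; no regularity theory for the adjoint boundary problem is needed. In Section \ref{S5} the escape condition is checked with two test functions. In Section \ref{S6} we integrate the heat kernel of a frozen operator against $\mu$. Since $\mu$ is already known to be doubling, the logarithmic derivative of this integral is controlled by the modulus of continuity, and this determines $\mu$. Section \ref{S7} treats Dirichlet conditions and Section \ref{S8} the remaining examples.

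\bigskip
\noindent\textbf{Notation.} We take $n\ge2$ and write $z=(x,y)\in\R^{n-1}\times\R$. We set $R=\operatorname{diam}\Omega\in(0,\infty]$ and $B(z,r)=\{w\in\oO:|w-z|<r\}$; radii are always finite. The letters $C$ and $c$ denote large and small positive constants, and $f\simeq g$ means $cg\le f\le Cg$. A formula $p\asymp F\exp(-|z-w|^2/kt)$ stands for
\[
cF\,e^{-C|z-w|^2/t}\le p\le CF\,e^{-c|z-w|^2/t}.
\]
We fix $\chi\in C^\infty[0,\infty)$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\section{The operator and the escape condition}\label{S2}

Fix $\Lambda\ge1$. The coefficients of \eqref{L} are Borel functions with
\[
\Lambda^{-1}I\le A\le\Lambda I,\qquad |v|\le\Lambda .
\]
The domain $\Omega\ne\R^n$ is \emph{uniform}. That is, any $z,w\in\Omega$ are joined by a curve of length at most $\Lambda|z-w|$, at each point of which $\Lambda d$ is at least the length of the shorter of the two subarcs. Half-spaces, convex cones and bounded Lipschitz domains are uniform. We use two standard consequences.
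\begin{itemize}
\item[(U1)] If $z\in\oO$ and $r\le R$, there is $w\in B(z,r)$ with $d(w)\ge cr$.
\item[(U2)] Along the above curve $d\ge c\,(d(z)\wedge d(w))$. The curve is covered by a chain of at most $C\log\big(2+\frac{|z-w|}{d(z)\wedge d(w)}\big)$ balls $B(z_i,d(z_i)/4)$.
\end{itemize}

\begin{defi}
A \emph{realization} of $\cL$ is a strong Markov process $(Z_t,\PP_z)$ with continuous paths, infinite lifetime and state space $S=\oO$ or $S=\Omega$, such that $f(Z_t)-\int_0^t\cL f(Z_s)\,ds$ is a martingale for every $f\in C_c^\infty(\Omega)$.
\end{defi}
No boundary condition is imposed. We write $P_tf(z)=\E_zf(Z_t)$ and
\[
\tau(w,r)=\inf\{t\ge0:|Z_t-w|\ge r\},\qquad T_r=\inf\{t\ge0:d(Z_t)\ge r\}.
\]

\begin{defi}
A realization satisfies the \emph{escape condition} if, for some $\theta>0$,
\begin{equation}\label{E}\tag{E}
\PP_z\big(T_{\theta r}\le r^2,\ T_{\theta r}<\tau(z,r)\big)\ge\theta\qquad\text{for all } z\in S,\ 0<r\le R.
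\end{equation}
\end{defi}

In Sections \ref{S2}--\ref{S4} the operator enters only through the next lemma.

\begin{lem}\label{interior}
Let $w\in\Omega$, $0<r\le d(w)/2$, $z\in B(w,r/2)$ and $\tau=\tau(w,r)$.
\begin{itemize}
\item[(i)] If $0<\eta<1$, $w'\in B(w,r/2)$ and $\eta r^2\le t\le r^2$, then
$\PP_z(|Z_t-w'|<\eta r,\ \tau>t)\ge c(\eta)$.
\item[(ii)] If $\Gamma\subset(0,r^2)\times B(w,r)$ is compact and $|\Gamma|\ge\frac13r^2|B(w,r)|$, then
$\PP_z\big((t,Z_t)\in\Gamma\text{ for some }t<\tau\big)\ge c$.
\item[(iii)] $\E_z\int_0^{\tau\wedge r^2}|f(Z_s)|\,ds\le Cr\|f\|_{L^n}$ for every Borel function $f$.
\end{itemize}
\end{lem}
{\sc Proof.} Up to time $\tau$, $Z$ is an It\^o process with diffusion matrix $2A$ and drift bounded by $\Lambda/r$. After scaling to $r=1$, the statements are the support theorem \cite[Theorem I.8.5]{Bass}, the hitting estimate of Krylov and Safonov \cite{KS1}, and Krylov's estimate \cite[Chapter 2]{Krylov}. \qed

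From here to the end of Section \ref{S4} we assume \eqref{E}, unless stated otherwise. Constants depend only on $n,\Lambda,\theta$.

\begin{lem}\label{reach}
Let $C_1=3\Lambda+4$ and $0<\eta<1$. If $r\le R$, $z\in S$, $w\in\oO$, $|z-w|\le2r$ and $\eta r^2\le t\le r^2/\eta$, then
\[
\PP_z\big(|Z_t-w|<\eta r,\ \tau(w,C_1r)>t\big)\ge c(\eta).
\]
\end{lem}
{\sc Proof.} Apply \eqref{E} with radius $\eta r/2$. With probability at least $\theta$, the process reaches at a time $T\le t/4$ a point $z'$ with $d(z')\ge\theta\eta r/2$, without leaving $B(z,\eta r/2)$. By (U1) there is $w'\in B(w,\eta r/2)$ with $d(w')\ge c\eta r$. By (U2), $z'$ and $w'$ are joined by a curve of length at most $3\Lambda r$ on which $d\ge2s$, where $s=c(\eta)r\le\eta r$.

Choose $m=m(\eta)$ so large that $t/m\le s^2$ and that the curve contains points $w_0=z',\dots,w_m=w'$ with $|w_i-w_{i+1}|\le s/4$. By Lemma \ref{interior}(i), the process goes from $B(w_i,s/4)$ to $B(w_{i+1},s/4)$ in time $(t-T)/m$, without leaving $B(w_i,s)$, with probability at least $c(\eta)$. The strong Markov property concludes the proof. \qed

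\begin{cor}
For all $z\in S$ and $r,t>0$,
\begin{equation}\label{tail}
\PP_z(\tau(z,r)\le t)\le Ce^{-cr^2/t}.
\end{equation}
Moreover there is $\beta>0$ such that, if $s\le r\le R$, $w\in\oO$, $|z-w|\le2r$ and $r^2\le t\le8r^2$, then
\begin{equation}\label{poly}
\PP_z\big(|Z_t-w|<s,\ \tau(w,C_1r)>t\big)\ge c\,(s/r)^\beta.
\end{equation}
\end{cor}
{\sc Proof.} Lemma \ref{reach} gives $\PP_z(\tau(z,C_1s)>s^2)\ge c$ for $s\le R$, and this is trivial for $s>R$. Hence $\E_z\exp(-\tau(z,C_1s)/s^2)\le e^{-c}$. To leave $B(z,r)$ the process must make $\lfloor r/C_1s\rfloor$ successive displacements of size $C_1s$. Therefore
\[
\PP_z(\tau(z,r)\le t)\le\exp\big(t/s^2-c\lfloor r/C_1s\rfloor\big).
\]
Taking $s=Kt/r$ with $K$ large gives \eqref{tail}.

For \eqref{poly}, let $r_i=2^{-i}r$ and let $m$ be the first index with $r_m\le s$. Apply Lemma \ref{reach} successively with $\eta=1/16$ and radii $r_0,\dots,r_m$. Step $i\ge1$ is given time $r_i^2$, and step $0$ the remaining time, which lies in $[2r^2/3,8r^2]$. The resulting probability is at least $c^{m+1}$. \qed

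\section{H\"older estimates and the Harnack inequality}\label{S3}

Let $I$ be an interval and let $U$ be relatively open in $S$. A bounded Borel function $u$ on $I\times U$ is \emph{caloric} if
\[
u(t,z)=\E_z\,u(t-T,Z_T)
\]
for every bounded stopping time $T$ such that $(t-s,Z_s)\in I\times U$ for $0\le s\le T$. For bounded $f$, the function $P_tf$ is caloric in $(0,\infty)\times S$. If $f=0$ on $U$, its extension by zero to $t\le0$ is caloric in $\R\times U$. We write $Q_r(t,z)=(t-r^2,t]\times(B(z,r)\cap S)$.

\begin{prop}\label{holder}
There is $\alpha>0$ such that, if $u$ is caloric in $Q_r=Q_r(t_0,z_0)$ and $s\le r\le R$, then
\[
\osc_{Q_s}u\le C(s/r)^\alpha\osc_{Q_r}u .
\]
\end{prop}
{\sc Proof.} Put $C_2=C_1+2$. It suffices to show that $\osc_{Q_s}u\le1-c$ when $C_2s\le r$ and $0\le u\le1$ in $Q_{C_2s}$. By (U1) choose $w\in B(z_0,s)$ and $s'=cs\le d(w)/2$. Put $t_1=t_0-2s^2$. Replacing $u$ by $1-u$ if necessary, we find a compact set $\Gamma\subset(0,s'^2)\times B(w,s')$, filling a third of this cylinder, such that $u(t_1-t',z')\ge\frac12$ for $(t',z')\in\Gamma$.

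Let $(t,z)\in Q_s$. By Lemma \ref{reach}, with probability at least $c$ the process lies in $B(w,s'/2)$ at time $t-t_1$ and has not left $B(w,C_1s)$. By Lemma \ref{interior}(ii), the space-time process restarted at that moment hits $\Gamma$ with probability at least $c$. Stop at the first of this hitting time, $\tau(w,C_1s)$ and $t-t_1+s'^2$. This gives $u(t,z)\ge c$. \qed

In particular, for bounded $f$ and $t>0$, the function $P_tf$ is uniformly continuous on $S$, and we extend it continuously to $\oO$. By \eqref{tail}, $(P_t)$ is a strongly continuous contraction semigroup on $C_0(\oO)$.

\begin{teo}\label{harnack}
Let $r\le R$, and let $u\ge0$ be caloric in $(t_0-r^2,t_0+4r^2]\times B(z_0,C_2r)$. Then
\[
u(t_0,z_0)\le C\,u(t,z)\qquad\text{for } t_0+r^2\le t\le t_0+4r^2,\quad z\in B(z_0,r).
\]
\end{teo}
{\sc Proof.} On $Q_r(t_0,z_0)$ set $\phi(t',z')=r-\max\{|z'-z_0|,\sqrt{t_0-t'}\}$. Let $M=\sup\phi^\beta u$, so that $M\ge r^\beta u(t_0,z_0)$. Choose $(t',z')$ with $s^\beta u(t',z')\ge M/2$, where $s=\phi(t',z')$. On $Q_{s/2}(t',z')$ we have $\phi\ge s/2$, hence $u\le2^{\beta+1}u(t',z')$. By Proposition \ref{holder}, $u(t',\cdot)\ge u(t',z')/2$ on $B(z',cs)$. Now \eqref{poly} gives
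\[
u(t,z)\ge c(s/r)^\beta u(t',z')\ge cMr^{-\beta}.
\]
\qed

\begin{cor}
For bounded $f\ge0$, $t\le R^2$ and $z,w\in\oO$,
\begin{equation}\label{chain}
P_tf(z)\le Ce^{C|z-w|^2/t}P_{2t}f(w).
\end{equation}
\end{cor}
{\sc Proof.} By continuity we may take $z,w\in\Omega$. Join them by a curve of length $L\le\Lambda|z-w|$ and divide it into $m=1+\lfloor L^2/t\rfloor$ equal arcs. Apply Theorem \ref{harnack} $m$ times with $r=\sqrt{t/m}$. \qed

\section{Kernel estimates}\label{S4}

\subsection{The invariant measure}

A measure $\mu$ is \emph{invariant} if $\int P_tf\,d\mu=\int f\,d\mu$ for all $t>0$ and all Borel $f\ge0$. We write $V(z,r)=\mu(B(z,r))$. The measure is \emph{doubling} if $0<V(z,2r)\le CV(z,r)<\infty$ for all $z\in\oO$ and $r>0$. In that case, for every $\eps>0$,
\begin{equation}\label{doub}
V(z,r)\le C\Big(1+\frac{|z-w|}r\Big)^{C}V(w,r),\qquad
\int e^{-\eps|z-w|^2/r^2}\mu(dz)\le C_\eps V(w,r).
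\end{equation}

\begin{prop}\label{invariant}
There is a nonzero invariant Radon measure. Every such measure is doubling, does not charge $\partial\Omega$, and is absolutely continuous with respect to Lebesgue measure.
\end{prop}
{\sc Proof.} Fix $z_0\in\Omega$; by scaling, let $d(z_0)=1$. If $\Omega$ is bounded put $z_j=z_0$. Otherwise choose $z_j\in\Omega$ with $|z_j-z_0|=\sqrt j$. Define
\[
\mu_j=a_j\int_0^\infty e^{-s/j}P_s(z_j,\cdot)\,ds,
\]
where $a_j$ is chosen so that $\mu_j(B(z_0,1))=1$; this is possible by Lemma \ref{reach}. Then
\begin{equation}\label{muj}
\mu_j=e^{-t/j}\mu_jP_t+a_j\int_0^te^{-s/j}P_s(z_j,\cdot)\,ds.
\end{equation}
Dropping the last term, taking $t=r^2$ and using \eqref{poly}, we get
\begin{equation}\label{dj}
\mu_j(B(w,2r))\le C(r/s)^\beta e^{r^2/j}\mu_j(B(w,s)),\qquad s\le r\le R.
\end{equation}
Thus a subsequence converges vaguely on $\oO$ to a nonzero doubling measure $\mu$. By (U1) and doubling, no boundary point is a $\mu$-density point of $\partial\Omega$. Hence $\mu(\partial\Omega)=0$.

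The last term of \eqref{muj} tends to zero vaguely. Indeed, if $\Omega$ is bounded then $ja_j=\mu_j(\oO)$ is bounded. If $\Omega$ is unbounded, \eqref{tail} and \eqref{dj} give $a_j\le C\mu_j(B(z_j,1))\le Cj^{\beta/2}$. On the other hand $P_s(z_j,F)\le Ce^{-cj/t}$ for $F$ compact, $s\le t$ and $j$ large.

Let $f\in C_c(\oO)$. Then $P_tf$ is continuous on $\oO$ and has Gaussian decay by \eqref{tail}. For large $j$ this decay dominates the growth $\mu_j(B(z_0,2r))\le Cr^\beta e^{r^2/j}$. So we can pass to the limit in \eqref{muj}, and $\mu$ is invariant.

Any nonzero invariant Radon measure satisfies \eqref{dj} without the exponential factor. It is therefore doubling and does not charge $\partial\Omega$. If $F\subset\Omega$ is Lebesgue null, then $\mu(F)=\int\E_z\int_0^11_F(Z_s)\,ds\,\mu(dz)=0$ by Lemma \ref{interior}(iii) and the strong Markov property. \qed

\subsection{Two-sided bounds}

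\begin{teo}\label{main}
Let $\Omega$ be a uniform domain and let $Z$ be any realization of $\cL$. The following are equivalent.
\begin{itemize}
\item[(i)] The escape condition \eqref{E} holds.
\item[(ii)] There is a doubling measure $\mu$ on $\oO$ such that $P_t(z,dw)=p(t,z,w)\mu(dw)$ and
\begin{equation}\label{gauss}
p(t,z,w)\asymp\frac1{V(w,\sqrt t)}\exp\Big(-\frac{|z-w|^2}{kt}\Big)
\end{equation}
for all $t>0$, all $z\in S$ and $\mu$-almost all $w$.
\end{itemize}
If (i) holds, the invariant Radon measure is unique up to a constant factor. It satisfies (ii), with constants depending only on $n,\Lambda,\theta$.
\end{teo}
{\sc Proof.} Assume (i) and let $\mu$ be any nonzero invariant Radon measure. By \eqref{doub}, $V(z,\sqrt t)$ and $V(w,\sqrt t)$ can be interchanged in \eqref{gauss}. Let $t\le R^2$ and let $f\ge0$ be bounded with $\int f\,d\mu=1$.

\emph{Upper bound.} Integrating \eqref{chain} over $w\in B(z,\sqrt t)$ and using invariance, we find
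\begin{equation}\label{diag}
P_tf(z)\le C/V(z,\sqrt t).
\end{equation}
Now let $f$ vanish outside $B(w,\sqrt t)$, and suppose that $L=|z-w|\ge4\sqrt t$. If $|z'-z|=L/2$, then $f=0$ on $B(z',L/4)$. So we can apply Theorem \ref{harnack}, with $r=L/4C_2$, to $P_sf$ extended by zero. For $0\le s\le t$ this gives
\[
P_sf(z')\le CP_{s+r^2}f(z')\le C/V(z',r)\le C/V(z,\sqrt t).
\]
Stopping at $\tau(z,L/2)$ and using \eqref{tail}, we obtain
\begin{equation}\label{upper}
P_tf(z)\le Ce^{-c|z-w|^2/t}/V(z,\sqrt t).
\end{equation}
By \eqref{diag} this also holds when $L<4\sqrt t$.

\emph{Lower bound.} Let $f$ still vanish outside $B(w,\sqrt t)$. We have $\int P_tf\,d\mu=1$. By \eqref{upper} and \eqref{doub}, at least half of this integral comes from $B(w,K\sqrt t)$ when $K$ is a large constant. Hence $P_tf(z')\ge c/V(w,\sqrt t)$ at some point $z'$ of that ball. By \eqref{chain},
\[
P_{2t}f(z)\ge ce^{-C|z-w|^2/t}/V(w,\sqrt t)\qquad\text{for all }z.
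\]
Since $f$ and $w$ are arbitrary, $P_t(z,\cdot)$ has a density satisfying \eqref{gauss} for $t\le R^2$. If $R<\infty$, then $P_{R^2}(z,\cdot)\simeq\mu/\mu(\Omega)$, and the semigroup law extends this to all $t\ge R^2$.

\emph{Uniqueness.} Let $\mu'$ be another nonzero invariant Radon measure. Apply \eqref{gauss} to both measures, with $t=r^2$. This gives $\mu/\mu(B)\simeq\mu'/\mu'(B)$ on each ball $B=B(z_0,r)$, uniformly in $r$. Letting $r\to\infty$, we see that $\mu'$ dominates a positive multiple of $\mu$. Let $a$ be the largest number with $\mu'\ge a\mu$. The measure $\mu'-a\mu$ is invariant and dominates no positive multiple of $\mu$, so it is zero.

\emph{(ii) implies (i).} The upper bound and \eqref{doub} give $\PP_z(|Z_s-z|\ge r/2)\le Ce^{-cr^2/t}$ for all $z$ and all $s\le t$. By the strong Markov property, $\PP_z(\tau(z,r)\le t)\le2Ce^{-cr^2/t}$. The lower bound, (U1) and doubling give $\PP_z(d(Z_t)\ge c\sqrt t)\ge c$ for $t\le R^2$. Take $t=\eps r^2$ with $\eps$ small. \qed

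\subsection{Complex times}

\begin{teo}\label{complex}
Assume \eqref{E}. There is $\vartheta>0$ such that $(P_t)$ extends to a bounded analytic semigroup in the sector $|\arg\zeta|<\vartheta$, on $C_0(\oO)$ and on $L^p(\mu)$ for $1\le p<\infty$. Its kernel satisfies
\[
|p(\zeta,z,w)|\le\frac{C}{V(w,\sqrt{|\zeta|})}\exp\Big(-c\,\frac{|z-w|^2}{|\zeta|}\Big).
\]
\end{teo}
{\sc Proof.} We use operator norms on $C_0(\oO)$ and put $\Delta_h=P_h-I$. We first claim that, for some irrational $a\in(0,1)$,
\begin{equation}\label{boot}
\|\Delta_hP_t\|\le C(h/t)^a,\qquad h,t>0 .
\end{equation}
For $t\le R^2$ this follows from Proposition \ref{holder}. For $t>R^2$, the lower bound at time $R^2$ gives $\osc P_tf\le Ce^{-ct/R^2}\|f\|_\infty$. We combine this with Proposition \ref{holder} at scale $R$.

From \eqref{boot} we get $\|\Delta_h^2P_t\|\le\|\Delta_hP_{t/2}\|^2\le C(h/t)^{2a}$. Since $\Delta_{2h}=2\Delta_h+\Delta_h^2$, we also have
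\[
\Delta_h=2^{-m}\Delta_{2^mh}-\sum_{i=0}^{m-1}2^{-i-1}\Delta_{2^ih}^2 .
\]
Choosing $2^mh\simeq t$ for $h\le t$ improves the exponent in \eqref{boot} to $\min\{2a,1\}$. After finitely many steps, $\|\Delta_hP_t\|\le Ch/t$. Since the generator $\mathcal G$ is closed and densely defined, $P_t$ maps into its domain and $\|\mathcal GP_t\|\le C/t$. Thus $(P_t)$ is bounded analytic on $C_0(\oO)$ \cite[Theorem II.4.6]{EN}.

Let $f\in C_c(\oO)$ be supported in $B(w,\sqrt t)$, with $\|f\|_{L^1(\mu)}=1$. Put $F(\zeta)=V(w,\sqrt t)P_\zeta f(z)$. Writing $P_\zeta=P_{\zeta-t/2}P_{t/2}$ and using \eqref{gauss}, we get $|F|\le C$ in a disc $|\zeta-t|<ct$. On its real diameter, $|F|\le Ce^{-c|z-w|^2/t}$. By the two-constants theorem the latter bound holds, with a smaller exponent, in the concentric disc of half the radius. These discs cover a sector, and a partition of unity gives the kernel and its estimate. The statement on $L^p(\mu)$ follows from \eqref{doub} and Schur's test. \qed

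\section{Neumann and oblique boundary conditions}\label{S5}

Fix $0\le\sigma<1$ and $0<\delta\le1$, and let $\kappa$ be given by \eqref{kappa}. We work under one of the following assumptions.
\begin{itemize}
\item[(H1)] $\Omega=\{y>0\}$, $\nu=e_n$, and $\ell$ is a constant vector with $\ell\cdot\nu=1$. We have $\kappa\ge-\sigma+\delta$ everywhere. If $\sigma>0$, then $v(z)\in\R\ell$.
\item[(H2)] $\Omega$ is bounded and of class $C^{1,\sigma}$, and $\nu$ is a continuous extension of the inner normal. The field $\ell\in C^{0,\sigma}(\oO;\R^n)$ satisfies $\ell\cdot\nu=1$ on $\partial\Omega$. Near $\partial\Omega$,
\[
\kappa\ge-\sigma+\delta,\qquad \dist(v,\R\ell)\le\Lambda d^{\sigma}.
\]
\end{itemize}
Here $C^{1,0}=C^1$ and $C^{0,0}=C$. Thus, if $\inf\kappa>0$, we can take $\sigma=0$ and the direction of $v$ is an arbitrary measurable function. If $\inf\kappa$ is only greater than $-1$, the drift has to follow a H\"older continuous direction at the boundary. In both cases $A$ and $\kappa$ are only measurable.

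Let $\cC$ be the algebra of those $f\in C(\oO)\cap C^2(\Omega)$ for which
\[
|\nabla f|+d^{1-\sigma}|D^2f|+d^{-\sigma}|\ell\cdot\nabla f|
\]
is bounded on bounded sets. For such $f$ we have $|\cL f|\le Cd^{\sigma-1}$ on bounded sets. When $\sigma>0$ the class $\cC$ encodes the condition $\ell\cdot\nabla f=0$ on $\partial\Omega$. When $\sigma=0$ it does not depend on $\ell$, and the reflection is produced by the drift itself.

\begin{defi}
A realization is a \emph{Neumann realization} if $\int_0^td(Z_s)^{\sigma-1}ds<\infty$ almost surely for all $t$, and $f(Z_t)-\int_0^t\cL f(Z_s)\,ds$ is a local martingale for every $f\in\cC$.
\end{defi}
Such a process spends no time on $\partial\Omega$. Since $\cC$ is an algebra, the above local martingale has quadratic variation $2\int_0^t\langle A\nabla f,\nabla f\rangle(Z_s)\,ds$.

\medskip
We need a regularized distance $\rho$ and a projection $\Pi$ along $\ell$. Under (H1), set $\rho=y$ and $\Pi(z)=z-y\ell$. Under (H2), let $\omega$ be a concave modulus of continuity of $\nu$ and $\ell$ on $\partial\Omega$, with $\omega(s)=Cs^\sigma$ if $\sigma>0$. We prescribe on $\partial\Omega$
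\[
\rho=0,\quad\nabla\rho=\nu,\qquad\Pi(\xi)=\xi,\quad D\Pi=I-\ell\otimes\nu .
\]
These data satisfy Whitney's compatibility conditions, because $|\nu(\xi)\cdot(\xi'-\xi)|\le C|\xi'-\xi|\,\omega(|\xi'-\xi|)$. Whitney's extension \cite[Chapter VI]{Stein} gives $\rho,\Pi\in C^1(\oO)\cap C^\infty(\Omega)$. Their first derivatives have modulus $C\omega$, and
\begin{equation}\label{whitney}
|D^2\rho|+|D^2\Pi|\le C\omega(d)/d .
\end{equation}
Consequently $|\rho/d-1|\le C\omega(d)$, $|\Pi(z)-z|\le Cd$ and $|D\Pi\,\ell|\le Cd^\sigma$. After a modification away from the boundary, $\rho\simeq d$ in $\Omega$.

In both cases $\rho^{1+\sigma}$ and the components of $\Pi$ belong to $\cC$, and $|\cL\Pi|\le Cd^{\sigma-1}$. Under (H1) with $\sigma>0$ we even have $\cL\Pi=0$. For every real $s$,
\begin{equation}\label{power}
\cL\rho^{1+s}=(1+s)\rho^{s-1}\big[(s+\kappa)\langle A\nu,\nu\rangle+o(1)\big]\qquad\text{as }d\to0,
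\end{equation}
and the term $o(1)$ is absent under (H1). Hence
\begin{equation}\label{lyap}
\cL\rho^{1+s}\ge cd^{s-1}\quad\text{on }\{\rho\le r_0\},\qquad \sigma-\delta/2\le s\le\sigma,
\end{equation}
where $r_0=\infty$ under (H1) and $r_0\in(0,1]$ is small under (H2).

\begin{lem}\label{moments}
Every Neumann realization satisfies, for $z\in S$ and $r\le r_0$,
\begin{equation}\label{M}
\E_z\int_0^{r^2}d(Z_s)^{\sigma-1}ds\le Cr^{1+\sigma},\qquad
\E_z\sup_{s\le r^2}|Z_s-z|\le Cr .
\end{equation}
Any realization satisfying \eqref{M} satisfies \eqref{E}.
\end{lem}
{\sc Proof.} Put $\chi_r=\chi(\rho/r)$. The function $f=\chi_r\rho^{1+\sigma}$ belongs to $\cC$, and $0\le f\le Cr^{1+\sigma}$. By \eqref{lyap}, $\cL f\ge cd^{\sigma-1}-Cr^{\sigma-1}$ throughout $\Omega$. Localization and monotone convergence give the first estimate.

The map $g(z)=z+\chi_r(z)(\Pi(z)-z)$ has components in $\cC$, and
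\[
|g(z)-z|\le Cr,\qquad|Dg|\le C,\qquad|\cL g|\le Cr^{-\sigma}d^{\sigma-1}+Cr^{-1}.
\]
The second estimate follows from the first one and Doob's inequality.

Finally assume \eqref{M}. Let $r\le R$ and $t=\eps^2r^2$, with $\eps$ so small that $\eps r\le r_0$. Chebyshev's inequality gives
\[
\PP_z(\tau(z,r)\le t)\le C\eps,\qquad\PP_z(T_{\theta r}>t)\le C(\theta/\eps)^{1-\sigma}.
\]
Choose first $\eps$ and then $\theta\le\frac12$ so that both bounds are at most $\frac14$. \qed

\begin{prop}\label{exist}
There is a Neumann realization with state space $\oO$.
\end{prop}
{\sc Proof.} Let $A_j$ be continuous matrices, with the ellipticity constants of $A$, that converge to $A$ almost everywhere. Define $\cL_j$ using $A_j$ and
\[
v_j=v+K\big(|A_j-A|+1_{\{d<1/j\}}\big)\ell .
\]
If $K$ is a large constant, the operators $\cL_j$ satisfy (H1) or (H2) uniformly in $j$. Moreover $\kappa_j\ge3$ close to $\partial\Omega$. The martingale problem for $\cL_j$ is well posed up to the exit from $\Omega$ \cite{SV}. By \eqref{power}, $\cL_j\rho^{-1}\le0$ close to $\partial\Omega$, and $\cL_j\rho^{-1}$ is bounded elsewhere. So the solution stays away from the boundary in finite time, and it does not explode.

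By It\^o's formula, this solution is a Neumann realization of $\cL_j$ with state space $\Omega$. Hence \eqref{tail} and Proposition \ref{holder} hold uniformly in $j$. Since It\^o's formula applies to every function in $C^2(\Omega)$, the first part of the proof of Lemma \ref{moments} also works with the exponent $\sigma-\delta/2$. It gives
\begin{equation}\label{UI}
\E^j_z\int_0^td(Z_s)^{\sigma-1-\delta/2}ds\le C_t .
\end{equation}

By the Arzel\`a--Ascoli theorem, along a subsequence $P^j_tf$ converges uniformly on $[0,T]\times\oO$, for every $T$ and every $f\in C_0(\oO)$. The limit is a Feller semigroup, conservative by \eqref{tail}. Estimate \eqref{tail} also gives $\E^j_z|Z_t-Z_s|^4\le C|t-s|^2$. Therefore, if $z_j\in\Omega$ and $z_j\to z\in\oO$, the laws $\PP^j_{z_j}$ converge weakly on the space of continuous paths to the law $\PP_z$ of the limiting Feller process. This process is strong Markov. It satisfies \eqref{UI} by Fatou's lemma.

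It remains to check the martingale property, and by localization we may take $f\in\cC$ with compact support. By \eqref{UI}, the set $\{d<\eta\}$ contributes $O(\eta^{\delta/2})$ to $\E^j\int_0^t|\cL_jf|(Z_s)\,ds$. On the compact set $\operatorname{supp}f\cap\{d\ge\eta\}$ we have $\cL_jf\to\cL f$ in $L^n$. For $\phi$ supported in a fixed compact subset of $\Omega$, Lemma \ref{interior}(iii) and the strong Markov property give $\E^j\int_0^t|\phi(Z_s)|\,ds\le C\|\phi\|_{L^n}$ uniformly in $j$. Both estimates are inherited by $\PP_z$. So $\cL f$, and $\cL_jf$ for large $j$, can be replaced by a single continuous function at the cost of an arbitrarily small error. The martingale identity then passes to the weak limit. \qed

Collecting the preceding results, we obtain the following theorem.

\begin{teo}\label{neumann}
Assume (H1) or (H2). Then $\cL$ has a Neumann realization. Every Neumann realization has a unique invariant measure $\mu$, up to a factor, and $\mu$ is doubling. The Harnack inequality of Theorem \ref{harnack}, the two-sided bounds \eqref{gauss} for all $t>0$, and the complex bounds of Theorem \ref{complex} hold. The constants do not depend on any regularity of $A$ or $v$.
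\end{teo}

\begin{os}
The link between $\sigma$ and $\kappa$ is natural. Consider $\Delta+\kappa y^{-1}D_y+y^{\sigma-1}D_{x_1}$ with constant $\kappa\in(-1,-\sigma]$. The normal component $Y$ of the diffusion would be a reflecting Bessel process of dimension $1+\kappa$. Then $\int Y_s^{\sigma-1}ds$ diverges as soon as $Y$ hits zero, so the tangential drift is not integrable along the paths. The case $\sigma=\kappa=0$ is the one excluded in \cite{NS1}.
\end{os}

\section{Dini coefficients}\label{S6}

\subsection{The frozen operator}

In the half-space consider
\[
\cL_0=\Tr(A_0D^2)+\frac{\gamma\kappa_0}{y}D_y,\qquad\gamma=(A_0)_{nn},\quad\kappa_0\ge-1+\delta,
\]
with constant coefficients. It satisfies (H1) with $\ell=e_n$, $\sigma=1-\delta/2$ and $\delta/2$ in place of $\delta$. Testing with $x_i$ and $y^2$ shows that a Neumann realization $Z=(X,Y)$ solves
\[
dX=dN',\qquad d(Y^2)=2Y\,dN^n+2\gamma(1+\kappa_0)\,dt,
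\]
where $(N',N^n)$ is a Brownian motion with covariance $2A_0$. By the Yamada--Watanabe theorem this realization is unique. It commutes with translations in $x$. Up to a linear change of time, $Y$ is a Bessel process of dimension $1+\kappa_0$, which leaves $y^{\kappa_0}dy$ invariant \cite[Chapter XI]{RY}. Hence the invariant measure of $Z$ is $y^{\kappa_0}dx\,dy$.

\begin{lem}\label{frozen}
Let $u$ be caloric for $\cL_0$ in $Q_r(t,z)$, with $|u|\le1$ and $y>0$. Then, at the point $(t,z)$,
\[
r|\nabla u|+r^2\big(|\partial_tu|+|D^2u|+y^{-1}|D_yu|\big)\le C .
\]
The constant depends only on $n$, $\delta$ and bounds for $A_0$, $A_0^{-1}$, $\kappa_0$.
\end{lem}
{\sc Proof.} Take $r=1$. In $\{y>0\}$ the function $u$ is a classical solution, so interior estimates settle the case $y\ge c$. Difference quotients of $u$ in $t$ and $x$ are caloric. Iterating Proposition \ref{holder} as in \cite[Section 5.3]{CC}, we see that each derivative $\partial_t^iD_x^ju$ is bounded in $Q_{3/4}$, up to $y=0$.

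We claim that, for $(t,x,y)$ in $Q_{1/2}$ with $y$ small,
\begin{equation}\label{quad}
|u(t,x,y)-u(t,x,0)|\le Cy^2 .
\end{equation}
Start the process at $(x,0)$ and let $T$ be the time at which $Y$ reaches $y$. The equations above give $\E T\le Cy^2$ and $\E\sup_{s\le T}|X_s-x|^2\le Cy^2$. Put $T'=T\wedge\tau((x,0),\frac18)\wedge\frac1{64}$. Then $\PP(T'<T)\le Cy^2$, and so
\[
u(t,x,0)=\E\,u(t-T',Z_{T'})=\E\,u(t-T',X_{T'},y)+O(y^2).
\]
Since $\E X_{T'}=x$, Taylor's formula in $(t,x)$ proves \eqref{quad}.

The function $\tilde u=u-u(t,x,0)$ is therefore $O(y^2)$, and $(\partial_t-\cL_0)\tilde u$ is bounded together with its derivatives. Interior Schauder estimates on cylinders of size $y/2$ give $|D^2\tilde u|+y^{-1}|\nabla\tilde u|\le C$. \qed

\begin{os}
For $f\in C_c(\oO)$, Lemma \ref{frozen} and \eqref{gauss} show that $P_tf$ lies in the domain of the operator constructed by forms in \cite{NS1}, and solves its Cauchy problem. The two semigroups therefore coincide. So Theorem \ref{neumann} contains the real-time upper and lower bounds of \cite{NS1,NS2}.
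\end{os}

Put $m=n+\kappa_0$. For $\eps>0$, let $U(t,\cdot)$ be the semigroup of $\cL_0$ applied to $\eps^{-m}1_{B(0,\eps)}$. By Theorem \ref{neumann} and Lemma \ref{frozen}, for $t\ge\eps^2$,
\begin{equation}\label{U}
\begin{gathered}
U(t,z)\asymp t^{-m/2}e^{-|z|^2/kt},\\
\sqrt t\,|\nabla U|+t\big(|\partial_tU|+|D^2U|+y^{-1}|D_yU|\big)\le Ct^{-m/2}e^{-c|z|^2/t},
\end{gathered}
\end{equation}
with constants independent of $\eps$.

\subsection{Identification of the invariant measure}

Assume (H2). Let $\mu$ be the invariant probability measure of a Neumann realization.

\begin{lem}\label{compare}
Let $z_0\in\oO$, $\eps\le r\le R$ and $m>0$. Put $G_t(z)=t^{-m/2}e^{-c|z-z_0|^2/t}$. For $\eps^2\le t\le r^2$, let $F_t\in\cC$ be continuously differentiable in $t$, with bounded derivative. Suppose that
\[
0\le F_t\le CG_t,\qquad F_t\ge ct^{-m/2}\ \text{ on }B(z_0,c\sqrt t),
\]
and that
\begin{equation}\label{error}
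|\partial_tF_t-\cL F_t|\le C\,\frac{\varpi(\sqrt t)}t\Big(1+\Big(\frac{\sqrt t}d\Big)^{1-\sigma}\Big)G_t,\qquad
\int_0^r\varpi(s)\frac{ds}s\le C .
\end{equation}
Then $\eps^{-m}V(z_0,\eps)\simeq r^{-m}V(z_0,r)$.
\end{lem}
{\sc Proof.} Let $B=B(z,s)$ with $s\le r_0$. By invariance, \eqref{M} and the strong Markov property,
\begin{align*}
s^2\int_Bd^{\sigma-1}d\mu&=\int\E_w\int_0^{s^2}(1_Bd^{\sigma-1})(Z_t)\,dt\,\mu(dw)\\
&\le Cs^{1+\sigma}\int\PP_w(Z\text{ hits }\overline B\text{ by time }s^2)\,\mu(dw).
\end{align*}
By \eqref{tail} and \eqref{doub} the last integral is at most $CV(z,s)$. Thus
\begin{equation}\label{layer}
\int_{B(z,s)}d^{\sigma-1}d\mu\le Cs^{\sigma-1}V(z,s),
\end{equation}
and a covering extends this to all $s\le R$. In particular $\cL f\in L^1(\mu)$ for $f\in\cC$. Integrating $P_tf-f=\int_0^tP_s\cL f\,ds$ against $\mu$, we get $\int\cL f\,d\mu=0$.

Put $M(t)=\int F_t\,d\mu$. By doubling, $M(t)\simeq t^{-m/2}V(z_0,\sqrt t)$. Moreover $M'(t)=\int(\partial_tF_t-\cL F_t)\,d\mu$. Using \eqref{error} and summing \eqref{layer} over the balls $B(z_0,2^i\sqrt t)$, we obtain
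\[
|M'(t)|\le Ct^{-1}\varpi(\sqrt t)\,M(t).
\]
Hence $|\log M(r^2)-\log M(\eps^2)|\le C$. \qed

We call a function \emph{Dini continuous} if it has a concave modulus of continuity $\omega$ with $\int_0^1\omega(s)\,ds/s<\infty$.

\begin{teo}\label{dini}
Assume (H2). Suppose that $A$ and $v$ are Dini continuous on $\oO$ and that $\nu$ is Dini continuous on $\partial\Omega$. For $w\in\Omega$ let $w^*$ be a nearest boundary point. Then, for every Neumann realization,
\[
\mu(dw)\simeq d(w)^{\kappa(w^*)}dw .
\]
The heat kernel $q$ with respect to Lebesgue measure satisfies
\begin{equation}\label{explicit}
q(t,z,w)\asymp t^{-\frac n2}\Big(1\wedge\frac{d(w)}{\sqrt t}\Big)^{\kappa(w^*)}\exp\Big(-\frac{|z-w|^2}{kt}\Big),\qquad0<t\le R^2,
\end{equation}
and $q(t,z,w)\simeq d(w)^{\kappa(w^*)}$ for $t\ge R^2$.
\end{teo}
{\sc Proof.} If $\sigma=0$ we are free to choose $\ell=v/(v\cdot\nu)$ on $\partial\Omega$. Construct $\rho$ and $\Pi$ as in Section \ref{S5}. Then enlarge $\omega$ to a Dini modulus that also serves for $A$ and $v$. We have $|\cL\Pi|\le Cd^{\sigma-1}$ if $\sigma>0$. If $\sigma=0$, then $D\Pi\,v=0$ on $\partial\Omega$, and so $|\cL\Pi|\le C\omega(d)/d$.

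\emph{Boundary points.} Fix $\xi\in\partial\Omega$. Let $O$ be the orthogonal projection onto the tangent plane at $\xi$, identified with $\R^{n-1}$. Define
\[
\Phi(z)=(x,y)=\big(O(\Pi(z)-\xi),\ \rho(z)\big).
\]
The matrix $D\Phi(\xi)$ has a uniformly bounded inverse. Hence $|\Phi(z)|\simeq|z-\xi|$ on $B(\xi,r_1)$, with $r_1$ independent of $\xi$. Let $\cL_0$ be the frozen operator with
\[
A_0=D\Phi(\xi)A(\xi)D\Phi(\xi)^T,\qquad\kappa_0=\kappa(\xi).
\]
Then $\gamma\kappa_0=v(\xi)\cdot\nu(\xi)$. By \eqref{whitney}, $\rho\,\cL\rho=\gamma\kappa_0+O(\omega(|z-\xi|))$. For a function $H(x,y)$ the chain rule therefore gives
\begin{equation}\label{chainrule}
|\cL(H\circ\Phi)-(\cL_0H)\circ\Phi|\le C\omega(|z-\xi|)\Big(|D^2H|+\frac{|D_yH|}y\Big)+C|\cL\Pi|\,|\nabla_xH| .
\end{equation}

Fix $r=cr_1$ small, and take $H_t=\chi(|(x,y)|/r)\,U(t,x,y)$ with $U$ as in \eqref{U}. Put $F_t=H_t\circ\Phi$ on $B(\xi,r_1)$ and $F_t=0$ elsewhere. For $\eps^2\le t\le r^2$, the function $H_t$ satisfies the upper bounds in \eqref{U}. In particular $D_yH_t=O(y)$, which together with the properties of $\Phi$ shows that $F_t\in\cC$.

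We check \eqref{error} with $m=n+\kappa(\xi)$, decreasing the constant $c$ in $G_t$ where necessary. The function $(\partial_t-\cL_0)H_t$ vanishes for $|(x,y)|<r$, so it is at most $Ct^{-1}(\sqrt t/r)G_t$. By concavity, $\omega(|z-\xi|)\le(1+|z-\xi|/\sqrt t)\,\omega(\sqrt t)$. So the first term on the right of \eqref{chainrule} is at most $Ct^{-1}\omega(\sqrt t)G_t$. For $\sigma>0$ the second term is at most
\[
Cd^{\sigma-1}t^{-1/2}G_t=Ct^{-1}\,t^{\sigma/2}\,(\sqrt t/d)^{1-\sigma}G_t,
\]
and $t^{\sigma/2}\le C\omega(\sqrt t)$. For $\sigma=0$ it is at most $Ct^{-1}\omega(\sqrt t)(\sqrt t/d)G_t$, because $d\le|z-\xi|$. Thus \eqref{error} holds with $\varpi(s)=\omega(s)+s/r$. Since $V(\xi,r)\simeq1$, Lemma \ref{compare} yields
\begin{equation}\label{Vxi}
V(\xi,s)\simeq s^{n+\kappa(\xi)},\qquad0<s\le R,
\end{equation}
uniformly in $\xi$.

\emph{Interior points.} Fix $w\in\Omega$ and put $r=d(w)/4$. Let $\Gamma$ be the Gaussian kernel of $\Tr(A(w)D^2)$, and take $F_t(z)=\chi(|z-w|/r)\,\Gamma(t,z-w)$. The drift is at most $C/r$ on the support of $F_t$. So \eqref{error} holds with $m=n$ and $\varpi(s)=\omega(s)+s/r$. Hence $V(w,s)\simeq(s/r)^nV(w,r)$ for $s\le r$. For $s\ge r$, doubling gives $V(w,s)\simeq V(w^*,s)$. Together with \eqref{Vxi} this proves
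\[
V(w,s)\simeq s^n\,(d(w)\vee s)^{\kappa(w^*)},\qquad0<s\le R .
\]
Letting $s\to0$ gives the estimate for the density of $\mu$. Inserting both estimates in \eqref{gauss} completes the proof. \qed

\begin{os}
The Dini condition cannot be weakened. Let $\omega$ be a concave modulus that is not Dini. In the unit ball take $\cL=\Delta+\nabla\log W\cdot\nabla$, where $W$ is positive, is smooth away from a neighbourhood of the boundary, and in that neighbourhood equals $d^2\exp(-\int_d^1\omega(s)\,ds/s)$. There $v=(2+\omega(d))\nabla d$, so $v$ has modulus $C\omega$ and $\kappa=2$ on $\partial\Omega$. The boundary is inaccessible and the invariant measure is $W\,dz$. But $W/d^2\to0$ at the boundary, so \eqref{explicit} fails.
\end{os}

\section{Dirichlet conditions and Hardy potentials}\label{S7}

Let $\Omega$ be again an arbitrary uniform domain, and consider
\[
\cH=\cL-\frac{b(z)}{d(z)^2},\qquad|b|\le\Lambda .
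\]
Here $v$ and $b$ are measurable. We assume that $A$ is continuous in the open set $\Omega$, but no constant will depend on its modulus of continuity. Then $\cL$ has a unique minimal diffusion $Z$, with lifetime $\zeta$. The minimal, or Dirichlet, semigroup of $\cH$ is
\[
e^{t\cH}f(z)=\E_z\Big[\exp\Big(-\int_0^t(bd^{-2})(Z_s)\,ds\Big)f(Z_t);\ t<\zeta\Big].
\]
Following Ancona \cite{Ancona}, we call $\cH$ \emph{weakly coercive} if, for some $\eps>0$, the equation $\cH g+\eps d^{-2}g=0$ has a positive solution $g\in W^{2,n}_{\rm loc}(\Omega)$. For constant coefficients in the half-space, the function $g=y^{(1-\kappa)/2}$ shows that this holds whenever $b/a_{nn}+(1-\kappa)^2/4>0$, whatever the tangential drift.

\begin{teo}\label{hardy}
Let $\cH$ be weakly coercive. There are $\lambda\ge0$, a positive solution $h$ of $\cH h=-\lambda h$ and a function $h^*\ge0$ with the following properties. If $\Omega$ is unbounded, then $\lambda=0$. The measure $\mu=hh^*dz$ is doubling. The kernel of $e^{t\cH}$ with respect to Lebesgue measure satisfies
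\[
q(t,z,w)\asymp e^{-\lambda t}\,\frac{h(z)\,h^*(w)}{\mu(B(w,\sqrt t))}\exp\Big(-\frac{|z-w|^2}{kt}\Big),\qquad t>0,
\]
and $\int h^*(z)q(t,z,w)\,dz=e^{-\lambda t}h^*(w)$. The constants depend only on $n,\Lambda,\eps$.
\end{teo}
The reduction to a conservative process by Doob's transform follows \cite{GSC}. Step 2 below adapts the argument of \cite{CFMS}, and Step 3 is close in spirit to the box method of \cite{BB}.

\medskip\noindent
{\sc Proof.} Let $\phi>0$ be a solution with $|\cL\phi|\le Cd^{-2}\phi$. It belongs to $W^{2,p}_{\rm loc}$ for all $p$ and satisfies Harnack's inequality on the balls $B(z,d(z)/2)$ \cite[Chapter 9]{GT}. Let $\PP^\phi_z$ be the law of the minimal diffusion of $\cL^\phi=\cL+2A\nabla\log\phi\cdot\nabla$. Up to a bounded stopping time $T$ preceding the exit from a compact subset of $\Omega$, its density with respect to $\PP_z$ is
\[
\exp\Big(-\int_0^T\frac{\cL\phi}{\phi}(Z_s)\,ds\Big)\frac{\phi(Z_T)}{\phi(z)} .
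\]
On the cylinders of Lemma \ref{interior} this density is $\simeq1$. So that lemma holds for $\PP^\phi$.

We divide each path into \emph{steps}. A step starting at $z$ ends after time $\varsigma=\tau(z,d(z)/2)\wedge d(z)^2$. We write $\varsigma_k$ for the end of the $k$-th step. By Lemma \ref{interior}(i),
\begin{equation}\label{step}
\PP_z^\phi\big(\varsigma\ge d(z)^2/4\big)\ge c .
\end{equation}
We look for $h$ in the form $h=gu$. The equation for $u$ is
\begin{equation}\label{equ}
\cL^gu=(\eps d^{-2}-\lambda)u .
\end{equation}

\emph{Step 1: construction of $u$.} Put
\[
Gf(z)=\E^g_z\int_0^\zeta\exp\Big(-\eps\int_0^td(Z_s)^{-2}ds\Big)f(Z_t)\,dt .
\]
Then $|Gf|\le\eps^{-1}\sup d^2|f|$ and $(\cL^g-\eps d^{-2})Gf=-f$.

If $\Omega$ is unbounded, let $f_j$ be the indicator functions of balls that are compactly contained in $\Omega$ and tend to infinity. Normalize $u_j=Gf_j/Gf_j(z_0)$ at a fixed point $z_0$. By Harnack's inequality and $W^{2,p}$ estimates, a subsequence converges locally uniformly to a positive solution $u$ of \eqref{equ} with $\lambda=0$.

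If $\Omega$ is bounded, put $\psi(r)=\sup_{\{d\le r\}}G1$. Stopping after one step and using \eqref{step}, we get $\psi(r)\le r^2+(1-c)\psi(3r/2)$. Hence $G1\to0$ at $\partial\Omega$. With local $W^{2,p}$ estimates, this shows that $G$ is compact on $C_0(\Omega)$. By (U1) and Lemma \ref{interior}(i), $Gf\ge cR^2f$ for a suitable bump function $f\ge0$. The Krein--Rutman theorem then provides a positive $u\in C_0(\Omega)$ with $u=\lambda Gu$ and $0<\lambda\le CR^{-2}$. It solves \eqref{equ}.

Let $r_0=(\eps/8\lambda)^{1/2}$, so that $r_0\ge cR$; this is infinite if $\lambda=0$. On $\{d\le2r_0\}$ we have $\eps d^{-2}-\lambda\ge\eps d^{-2}/2$. By \eqref{step} there is a constant $a<1$ such that
\begin{equation}\label{contract}
\E_z^g\exp\Big(-\int_0^\varsigma(\eps d^{-2}-\lambda)(Z_s)\,ds\Big)\le a\qquad\text{if }d(z)\le r_0 .
\end{equation}

\emph{Step 2: a growth estimate.} We claim that, for some $\beta'>0$,
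\begin{equation}\label{carleson}
u\le CK^{\beta'}u(z)\quad\text{on }B(z,Kr)\cap\Omega,\qquad r=d(z)\le r_0,\quad K\ge1 .
\end{equation}
If $\Omega$ is unbounded, it suffices to prove this for $u_j$ with $j$ large. So in both cases we may assume that $u$ is bounded. Harnack's inequality for $gu$ and for $g$, together with (U2), gives
\begin{equation}\label{hchain}
u(w)\le C\Big(\frac{Kr}{d(w)\wedge r}\Big)^{\beta'}u(z),\qquad w\in B(z,2Kr)\cap\Omega .
\end{equation}
By \eqref{equ} and \eqref{contract}, for each such $w$ with $d(w)\le r_0$ there is $w'$ with $|w'-w|\le d(w)/2$ and $u(w')\ge u(w)/a$.

Suppose that $u(w_0)\ge MK^{\beta'}u(z)$ at some $w_0\in B(z,Kr)$, with $M$ large. We obtain successively points $w_i$ with $u(w_i)\ge a^{-i}MK^{\beta'}u(z)$. As long as they remain in $B(z,2Kr)$, \eqref{hchain} gives $d(w_i)\le r(Ca^i/M)^{1/\beta'}$. For large $M$ these numbers add up to less than $r$, so the construction never stops. This contradicts the boundedness of $u$, and proves \eqref{carleson}.

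\emph{Step 3: the escape condition for $\PP^h$.} Let $r=d(z)\le r_0/2$. A step that starts before $T_{2r}$ moves the process by at most $r$ and lasts at most $4r^2$. By \eqref{contract} and \eqref{carleson},
\begin{equation}\label{stage}
\PP^h_z(\varsigma_k<T_{2r})
=\E^g_z\Big[e^{-\int_0^{\varsigma_k}(\eps d^{-2}-\lambda)}\,\frac{u(Z_{\varsigma_k})}{u(z)};\ \varsigma_k<T_{2r}\Big]\le Ca^kk^{\beta'} .
\end{equation}
Now let $d(z)<s\le r_0/2$. The process reaches $\{d\ge s\}$ after finitely many stages, in each of which $d$ doubles. Number them $i=1,2,\dots$ backwards from the last one, so that stage $i$ starts at a level $d\le2^{1-i}s$. By \eqref{stage}, each stage is almost surely completed in finitely many steps. Moreover, for a large constant $K$,
\[
\PP^h_z(\text{some stage $i$ needs more than $Ki$ steps})\le C\sum_{i\ge1}a^{Ki}(Ki)^{\beta'}\le\tfrac12 .
\]
On the complementary event the total time is at most $Cs^2$ and the total displacement is at most $Cs$. This proves \eqref{E}.

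We have also seen that, from any starting point, $\{d\ge s\}$ is almost surely reached in finitely many steps. So infinitely many steps start in $\{d\ge s/2\}$. By \eqref{step} and the conditional Borel--Cantelli lemma, $\varsigma_k\to\infty$. Thus the lifetime under $\PP^h$ is infinite.

\emph{Step 4: conclusion.} The process $\PP^h$ has state space $\Omega$ and satisfies Lemma \ref{interior} and \eqref{E}. These were the only inputs of the proof of \eqref{gauss}, which therefore holds for its semigroup $P^h_t$. Let $\mu=W\,dz$ be the invariant measure and put $h^*=W/h$. Since $e^{t\cH}f=e^{-\lambda t}hP^h_t(f/h)$, we have
\[
q(t,z,w)=e^{-\lambda t}h(z)\,p(t,z,w)\,h^*(w).
\]
This gives the estimate, and the last identity in the statement expresses the invariance of $\mu$. \qed

\section{Lipschitz domains and corners}\label{S8}

We finish with two more settings in which \eqref{E} is easy to verify. In both, $A$ is only measurable and Theorems \ref{harnack}, \ref{main} and \ref{complex} apply.

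\begin{prop}
Let $\Omega=\{y>\psi(x)\}$, where $\psi$ has Lipschitz constant $M$, and let $M'>M$. Suppose that a realization has the form $Z_t=Z_0+N_t+K_t$. Here $N$ is a martingale with $d\langle N\rangle=2A(Z)\,dt$, and $K$ is a continuous process with increments in the cone $\{y\ge M'|x|\}$. Then \eqref{E} holds.
\end{prop}
This covers any drift $v/d$, and any measurable direction of reflection, with values in the cone. For $v=0$ it gives Gaussian bounds for obliquely reflected diffusions.

\medskip\noindent
{\sc Proof.} Put $g=y-\psi(x)$, so that $g\simeq d$. By the support theorem, with probability at least $c$ we have $|N_t-(t/r)e_n|\le r/(4+4M)$ for all $t\le r^2$. On this event
\[
g(Z_t)\ge t/r-r/4+(1-M/M')K_t\cdot e_n .
\]
So $g(Z_t)\ge r/2$ at some first time $T\le r^2$. Before $T$ we have $|K_t|\le Cr$, hence $|Z_t-Z_0|\le Cr$. Replacing $r$ by $cr$ gives \eqref{E}. \qed

\begin{prop}
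Let $\Omega=\R^{n-m}\times(0,\infty)^m$, with points $(x,y_1,\dots,y_m)$. Let
\[
\cL=\Tr(AD^2)+\sum_{i=1}^m\frac{\gamma_i\kappa_i}{y_i}D_{y_i},\qquad-1+\delta\le\kappa_i(z)\le\Lambda,
\]
where $\gamma_i$ is the coefficient of $D_{y_iy_i}$. Suppose that a realization spends no time on $\partial\Omega$ and solves the local martingale problem for all smooth functions of $(x,y_1^2,\dots,y_m^2)$. Then \eqref{E} holds.
\end{prop}
In the variables $y_i^2$ these are Kimura operators with measurable coefficients, the setting of the H\"older estimates in \cite{ZD}.

\medskip\noindent
{\sc Proof.} Take $\sigma\in(0,1)$ with $\sigma>1-\delta$. For $\eta>0$ a direct computation gives
\[
\cL(y_i^2+\eta^2)^{\frac{1+\sigma}2}\ge(1+\sigma)\gamma_i(\sigma+\kappa_i)(y_i^2+\eta^2)^{\frac{\sigma-1}2}.
\]
Multiply this test function by $\chi(y_i/r)$, argue as in Lemma \ref{moments}, and let $\eta\to0$. Since $d^{\sigma-1}\le\sum_iy_i^{\sigma-1}$, we obtain the first estimate in \eqref{M}. The second one follows by testing with $x_j$ and $(y_i^2+r^2)^{1/2}$. These functions have bounded gradients and satisfy $|\cL f|\le C/r$. Lemma \ref{moments} now gives \eqref{E}. \qed

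\end{document}
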